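# The Kernel Unipotent Conjecture is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mináč and Tân conjectured that the $n$-th Zassenhaus subgroup of a maximal pro-$p$ Galois group is the intersection of the kernels of its $n$-dimensional unipotent representations over $\mathbb F_p$. We disprove this for every prime $p$. The conjecture fails for $\mathbb C(T_1,T_2,T_3)$ whenever $n\ge\min(p+5,9)$, and for every global field containing a primitive $p$-th root of unity when $n$ is large. We also prove the conjecture for local fields, and show that $\min(p+5,9)$ is the exact threshold for groups of elementary type (with the usual condition on the orientation when $p=2$).

## 1. Introduction

Fix a prime $p$. All homomorphisms are continuous. Let $G_{(n)}$ be the Zassenhaus filtration of a pro-$p$ group $G$, and let $U_n(k)$ be the group of upper unitriangular $n\times n$ matrices over a discrete field $k$. We say that $G$ satisfies $\mathrm{KU}_n$ if
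$$G_{(n)}=\bigcap_{\rho\colon G\to U_n(\mathbb F_p)}\ker\rho .$$
The inclusion $\subseteq$ always holds. Throughout, $F$ is a field **containing a primitive $p$-th root of unity**, and $G_F(p)$ is the Galois group of its maximal $p$-extension.

**Kernel Unipotent Conjecture** (Mináč–Tân [MT1, Conjecture 8.3], [MT2, Conjecture 1.3]). *The group $G_F(p)$ satisfies $\mathrm{KU}_n$ for every $n\ge3$.*

The conjecture was posed together with the Massey Vanishing Conjecture.

### Previous results

- $\mathrm{KU}_3$ holds for every $G_F(p)$. This is due to Villegas and Mináč–Spira [MS] for $p=2$, and to Efrat–Mináč [EM] for odd $p$.
- $\mathrm{KU}_n$ holds for all $n$ for free pro-$p$ groups (Efrat [Ef]), for rigid fields with $p$ odd and Demushkin groups of rank at most $2$ (Mináč–Tân [MT2]), and for free products of groups of order $2$ (Hamza–Maire–Mináč–Tân [HMMT, §4]).
- $\mathrm{KU}_4$ holds for all Demushkin groups (Mináč–Tân; see the recent account in [MTT]).

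Pro-$p$ groups failing $\mathrm{KU}_n$ appear in the appendix to [MT2]. To our knowledge, no failure was known for a group $G_F(p)$.

### New results

Put $n_p=\min(p+5,9)$.

**Theorem 1.** *Let $F$ be finitely generated of transcendence degree at least $3$ over a subfield, for example $F=\mathbb C(T_1,T_2,T_3)$. Then $G=G_F(p)$ fails $\mathrm{KU}_n$ for every $n\ge n_p$. If $n\ge9$, some element outside $G_{(n)}$ is killed by every homomorphism $G\to U_n(k)$, for every field $k$ of characteristic $p$.*

**Theorem 2.** *Let $F$ be a global field, or more generally an infinite finitely generated field. Then $G_F(p)$ fails $\mathrm{KU}_n$ for every $n\ge p^3+p^2+p+4$. In particular, $G_{\mathbb Q}(2)$ fails $\mathrm{KU}_n$ for every $n\ge18$.*

**Theorem 3.** *Every Demushkin group satisfies $\mathrm{KU}_n$ for all $n$. Hence the conjecture holds for local fields.*

An *orientation* of $G$ is a homomorphism $\theta\colon G\to\mathbb Z_p^\times$. Oriented groups of *elementary type* are built from the trivial group, $\mathbb Z_p$ with any orientation, and Demushkin groups with their canonical orientation. The operations are free pro-$p$ products and semidirect products $\mathbb Z_p^r\rtimes G_0$, where $G_0$ acts through $\theta$ [MPQT, §4]. When $p=2$, we include the condition $\theta(G)\subseteq1+4\mathbb Z_2$ in the definition.

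Call such a group *basic* if it is a free product, possibly empty, of copies of $\mathbb Z_p$ and Demushkin groups of rank at least $3$.

**Theorem 4.**

*(a) Every group of elementary type satisfies $\mathrm{KU}_n$ for $n<n_p$. There is a six-generator group $G_F(p)$ of elementary type that fails $\mathrm{KU}_n$ for every $n\ge n_p$.*

*(b) A group of elementary type satisfies $\mathrm{KU}_n$ for all $n$ if and only if it has the form $\mathbb Z_p^r\rtimes G_0$ with $r\ge0$ and $G_0$ basic.*

For arbitrary fields, the individual cases $4\le n<n_p$ remain open. We do not claim that the bound in Theorem 2 is optimal.

### Method

We follow Mináč, Pasini, Quadrelli and Tân [MPQT], who study Koszulity. They pass from $G$ to its graded group algebra, identify that algebra with the quadratic dual of cohomology, and compute it along the elementary type constructions.

A unipotent representation gives a graded module over this algebra with one-dimensional components. Such modules satisfy identities that do not follow from the quadratic relations. We combine these identities into Lie elements killed by every unipotent representation, and show that the elements are nonzero by a Poincaré–Birkhoff–Witt argument. The positive results are proved on the dual side.

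## 2. The graded algebra

Let $I^m$ be the closed $m$-th power of the augmentation ideal of $\mathbb F_p[[G]]$. Put
$$A=A(G)=\bigoplus_{m\ge0}I^m/I^{m+1},\qquad L=L(G)=\bigoplus_{m\ge1}G_{(m)}/G_{(m+1)}.$$
The map $g\mapsto g-1$ embeds $L$ in $A$ as a restricted Lie subalgebra. For finitely generated $G$, the algebra $A$ is the restricted enveloping algebra of $L$ (Jennings and Quillen; see [MPQT, §3.3]).

In general, $A_m$ and $L_m$ are the inverse limits of the corresponding spaces for the finite quotients of $G$. A finite linearly independent set therefore stays independent in some finite quotient. The restricted Poincaré–Birkhoff–Witt theorem then gives, for every $G$:

**(PBW)** If $\ell_1,\dots,\ell_r\in L$ are homogeneous and linearly independent, then the monomials $\ell_1^{a_1}\cdots\ell_r^{a_r}$ with $0\le a_i<p$ are linearly independent in $A$.

We use three results of [MPQT].

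**(A1)** For finitely generated groups, $A(G_1*G_2)$ is the free product of algebras $A(G_1)\sqcup A(G_2)$ [MPQT, §5.3].

**(A2)** For $G_0$ of elementary type, $A(\mathbb Z_p\rtimes G_0)=\mathbb F_p[t]\otimes A(G_0)$ [MPQT, §5.4].

**(A3)** If $G$ is Demushkin or of elementary type, then $A(G)$ is the quadratic dual of $H^\bullet(G,\mathbb F_p)$ [MPQT, Theorems B and C].

Let $k$ have characteristic $p$. A homomorphism $\rho\colon G\to U_n(k)$ sends $I^m$ to matrices that vanish below the $m$-th superdiagonal. Keeping only that superdiagonal defines an algebra homomorphism
$$\pi_\rho\colon A\to M_n(k).$$
Call an element of $A$ *invisible over $k$* if every $\pi_\rho$, of every size, kills it. These elements form an ideal. When no field is mentioned, $k=\mathbb F_p$.

**Lemma 2.1.**

*(a) If $L_{n-1}$ contains a nonzero element invisible over $k$, then any representative of it lies outside $G_{(n)}$ and is killed by every $\rho\colon G\to U_n(k)$.*

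*(b) If no $L_m$ with $m<n$ contains a nonzero invisible element, then $G$ satisfies $\mathrm{KU}_n$.*

*Proof.* (a) For $g\in G_{(n-1)}$ with class $\bar g\in L_{n-1}$, we have $\rho(g)=1+\pi_\rho(\bar g)$.

(b) Let $g\in G_{(m)}\setminus G_{(m+1)}$ with $m<n$. For some $\rho$, an entry $\rho(g)_{i,i+m}$ is nonzero. The diagonal block with indices $i,\dots,i+m$ is a homomorphism to $U_{m+1}(\mathbb F_p)\subseteq U_n(\mathbb F_p)$ that does not kill $g$. ∎

## 3. Invisible Lie elements

A *shift* is a matrix $x=\sum_i x_iE_{i,i+1}$. Each $\pi_\rho$ sends $L_1$ to shifts.

**Lemma 3.1.**

*(a) If a shift $t$ commutes with shifts $x$ and $y$, then $t[x,y]=[x,y]t=0$.*

*(b) Commuting shifts $x,y$ over $\mathbb F_p$ satisfy $x^py=xy^p$.*

*Proof.* (a) Put $P_j=(t_j,x_j,y_j)$. The hypothesis says that $t_jP_{j+1}=t_{j+1}P_j$. The possibly nonzero entries of $t[x,y]=[x,y]t$ are
$$t_i(x_{i+1}y_{i+2}-y_{i+1}x_{i+2}).$$
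Suppose $t_i\ne0$. If $t_{i+1}=0$, then $P_{i+1}=0$. Otherwise $P_{i+2}$ is a multiple of $P_{i+1}$. In both cases the entry vanishes.

(b) Consecutive vectors $(x_j,y_j)$ are linearly dependent. Consider the $(i,i+p+1)$ entry of $x^py-xy^p$. It is zero if one of the vectors with $i\le j\le i+p$ is zero. Otherwise these vectors have the form $\lambda_j(a,b)$ with $a,b\in\mathbb F_p$, and the entry is $(\prod_j\lambda_j)(a^pb-ab^p)=0$. ∎

For a noncommutative polynomial $f$ in elements $x_i\in L_1$, let $\mathrm{ad}_f$ be the operator obtained by replacing each $x_i$ by $[x_i,\,\cdot\,]$. It preserves $L$ and every ideal of $A$. We have $\mathrm{ad}_{fg}=\mathrm{ad}_f\,\mathrm{ad}_g$, and $\mathrm{ad}_f(u)=[f,u]$ when $f$ is a Lie polynomial.

**Proposition 3.2.** *Let $t,z,w,x,y,y'\in L_1$. Suppose that $t$ commutes with the other five, and that $z$ commutes with $x,y,y'$. Put*
$$c=[x,y],\qquad c'=[x,y'],\qquad e=[z,w],$$
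$$f_1=tcec',\qquad f_2=(t^pz-tz^p)c .$$
*For every $u\in L_1$, the element $\mathrm{ad}_{f_1}(u)\in L_8$ is invisible over every $k$, and $\mathrm{ad}_{f_2}(u)\in L_{p+4}$ is invisible over $\mathbb F_p$.*

*Proof.* Apply $\pi_\rho$ and keep the same letters. By Lemma 3.1(a), $t$ annihilates $c,c',e$ on both sides, and $z$ annihilates $c,c'$ on both sides. Hence
$$cec'=(cz)wc'-cw(zc')=0,$$
and likewise $c'ec=0$.

Expand $s=[c,[e,[c',u]]]$. Every term except $-uc'ec$ begins with one of $c,e,c'$. Every term except $cec'u$ ends with one of them. Thus $ts=st=0$, so $\mathrm{ad}_{f_1}(u)=[t,s]=0$.

Since $t$ and $z$ annihilate $c$, every monomial $h$ of degree $j$ in $t,z$ satisfies
$$\mathrm{ad}_h(cu-uc)=(-1)^jcuh-huc .$$
By linearity this also holds for $h=t^pz-tz^p$. Over $\mathbb F_p$ that matrix is zero by Lemma 3.1(b). ∎

### A six-generator counterexample

Let each $\langle\,\cdot\,\rangle$ denote a copy of $\mathbb Z_p$, and set
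$$\Gamma_0=\langle t\rangle\times\Big(\big(\langle z\rangle\times(\langle x\rangle*\langle y\rangle)\big)*\langle w\rangle\Big),\qquad \Gamma=\Gamma_0*\langle u\rangle .$$
The group $\Gamma$ is of elementary type, with trivial orientation. It is a group $G_F(p)$, because $\mathbb Z_p$ is realized by $\mathbb C((T))$ and both operations preserve realizability [MPQT, §4.3]. By (A1) and (A2),
$$A(\Gamma_0)=\mathbb F_p[t]\otimes\big((\mathbb F_p[z]\otimes\mathbb F_p\langle x,y\rangle)\sqcup\mathbb F_p[w]\big).$$

Take $y'=y$. Then $cec=(cz)wc-cw(zc)$ is nonzero, since $cz\otimes c\ne c\otimes zc$. So $f=t^jf_i$ is nonzero for $i=1,2$ and all $j\ge0$.

In $A(\Gamma_0)\,u\,A(\Gamma_0)\cong A(\Gamma_0)^{\otimes2}$, the component of $\mathrm{ad}_f(u)$ with right factor of degree zero is $f\otimes1$. Hence $\mathrm{ad}_f(u)$ is nonzero. It is invisible and has degree $j+8$ or $j+p+4$. By Lemma 2.1, **$\Gamma$ fails $\mathrm{KU}_n$ for every $n\ge n_p$**.

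For example, the group commutator $[t,[[x,y],[[z,w],[[x,y],u]]]]$ is not in $\Gamma_{(9)}$, but it dies in every $U_9(k)$.

### A construction from one commuting pair

Let $x,y\in L_1$ commute, and evaluate elements of $S=\mathbb F_p[X,Y]$ at $(x,y)$. For $u,v\in L_1$ and $\Phi=\sum_i f_i\otimes g_i\in S^{\otimes2}$, put
$$\Phi\{u,v\}=\sum_i[\mathrm{ad}_{f_i}(u),\mathrm{ad}_{g_i}(v)]\in L .$$
Let $\Phi^\sigma$ be $\Phi$ with its tensor factors exchanged. Define
$$\mu_{u,v}\colon S^{\otimes3}\to A,\qquad f\otimes g\otimes h\mapsto fugvh .$$
If $P_0,P_1,P_2$ are the three pairs of variables of $S^{\otimes3}$, let $\delta\colon S^{\otimes2}\to S^{\otimes3}$ be the injective ring homomorphism $\delta\Phi=\Phi(P_0-P_1,P_1-P_2)$. Since $\mathrm{ad}_x$ is left multiplication minus right multiplication,
$$\Phi\{u,v\}=\mu_{u,v}(\delta\Phi)-\mu_{v,u}(\delta\Phi^\sigma).\tag{1}$$

The linear forms in $S^{\otimes2}$ form a four-dimensional $\mathbb F_p$-space. Let $M$ be the product of one nonzero form from each line. Up to a scalar, $M$ is the Moore determinant. It has degree $D=p^3+p^2+p+1$, and $M^\sigma$ is a scalar multiple of $M$.

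**Proposition 3.3.** *If $M$ divides $\Phi$, then $\Phi\{u,v\}$ is invisible.*

*Proof.* Put $B=S/(X^pY-XY^p)$. By Lemma 3.1(b), the maps $\pi_\rho\mu_{u,v}$ and $\pi_\rho\mu_{v,u}$ factor through $B^{\otimes3}$. By (1), it suffices to show that $\delta M=0$ in $B^{\otimes3}$.

The polynomial $X^pY-XY^p$ is a product of $p+1$ pairwise nonproportional linear forms. So $B$ embeds, as a graded ring, in a product of copies of $\mathbb F_p[s]$. Hence $B^{\otimes3}$ embeds in a product of copies of $\mathbb F_p[s_0,s_1,s_2]$.

In each copy, the four variables of $S^{\otimes2}$ become linear forms in three variables. They are therefore dependent over $\mathbb F_p$, and one factor of $M$ vanishes. ∎

## 4. Function fields and global fields

In this section $G=G_F(p)$. Kummer theory identifies $L_1$ with $\operatorname{Hom}(F^\times,\mathbb F_p)$. A discrete valuation, normalized to have value group $\mathbb Z$, thus gives an element of $L_1$ that vanishes at $-1$.

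If $g\in G$ represents $x\in L_1$ and $x(-1)=0$, then the cyclotomic character $\theta$ satisfies
$$\theta(g)\equiv1\pmod p,\qquad\text{and}\qquad\theta(g)\equiv1\pmod 4\ \text{ if }p=2.\tag{2}$$

Let $\nu$ be a discrete valuation of $F$ with uniformizer $\varpi$ and residue field $E$ of characteristic different from $p$. The *lift* of $\lambda\in\operatorname{Hom}(E^\times,\mathbb F_p)$ is the element of $L_1$ that kills $\varpi$ and sends a unit $a$ to $\lambda(\bar a)$.

**Lemma 4.1.** *Commuting elements of $L(G_E(p))_1$ have commuting lifts. If $\lambda(-1)=0$, the lift of $\lambda$ commutes with $\nu$.*

*Proof.* By tame ramification theory, the maximal pro-$p$ Galois group of the completion is $\langle\tau\rangle\rtimes G_E(p)$, with $g\tau g^{-1}=\tau^{\theta(g)}$. Here the complement fixes a compatible system of $p$-power roots of $\varpi$, and $\tau$ can be chosen to represent $\nu$.

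The resulting homomorphism $G_E(p)\to G$ induces the lifting map, which proves the first claim. If $g$ represents $\lambda$, then $g\tau g^{-1}\tau^{-1}=\tau^{\theta(g)-1}$ maps into $G_{(3)}$ by (2). ∎

**Lemma 4.2.** *Let $x,y\in L_1$ be linearly independent, commute, and vanish at $-1$. Then the elements $x^{p^s},y^{p^s}\in L$, for $s\ge0$, are linearly independent.*

*Proof.* We have $\alpha x^{p^s}+\beta y^{p^s}=(\alpha x+\beta y)^{p^s}$ for $\alpha,\beta\in\mathbb F_p$. So it suffices to show that a nonzero $x\in L_1$ with $x(-1)=0$ is not nilpotent.

Let $g$ represent $x$, choose $a\in F^\times$ with $x(a)\neq0$, and let $m$ be a power of $p$. The group $G$ permutes the $m$-th roots of $a$. With the usual labelling by $\mathbb Z/m$, the element $g$ acts by $i\mapsto\theta(g)i+\kappa$ with $\kappa$ a unit.

By (2), the sum $1+\theta(g)+\dots+\theta(g)^{j-1}$ has the same $p$-adic valuation as $j$. Hence $g$ is an $m$-cycle. Triangularizing the permutation module gives $\rho\colon G\to U_m(\mathbb F_p)$ with
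$$\pi_\rho(x^{m-1})=(\rho(g)-1)^{m-1}\ne0 .$$
Since $m$ is arbitrarily large, $x$ is not nilpotent. ∎

Global fields and finitely generated transcendental extensions of any field are Hilbertian [FJ, Theorem 13.4.2]. Over a Hilbertian field, every finite split embedding problem with abelian kernel has a surjective solution (Ikeda's theorem [FJ, Proposition 16.4.5]). This supplies a substitute for the free factor $\langle u\rangle$ of $\Gamma$.

**Lemma 4.3.** *Let $F$ be Hilbertian. Let $h_1,\dots,h_r$ be homogeneous polynomials in elements of $L_1$ whose values in $A$ are linearly independent. Let $N\subseteq L$ be a finite-dimensional subspace. Then there is $u\in L_1$ such that the elements $\mathrm{ad}_{h_i}(u)$ are linearly independent modulo $N$.*

*Proof.* Choose a finite quotient $Q$ of $G$ such that $N$ injects into $A(Q)$ and the images $\bar h_i\in A(Q)$ are independent. By Ikeda's theorem, $G\to Q$ lifts to a surjection onto
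$$\mathbb F_p[Q]\rtimes Q=\left\{\begin{pmatrix}g&b\\0&1\end{pmatrix}: g\in Q,\ b\in\mathbb F_p[Q]\right\}.$$
Let $u\in L_1$ be the class of a preimage of $1+E_{12}$.

Let $J$ be the augmentation ideal of $\mathbb F_p[Q]$. Filter the algebra
$$R=\begin{pmatrix}\mathbb F_p[Q]&\mathbb F_p[Q]\\0&\mathbb F_p\end{pmatrix}\qquad\text{by}\qquad R^{(m)}=\begin{pmatrix}J^m&J^{m-1}\\0&0\end{pmatrix}\quad(m\ge1).$$
The group above lies in $1+R^{(1)}$, so we obtain a homomorphism $A\to\operatorname{gr}R$. It sends $u$ to $E_{12}$, and any $x\in L_1$ to a matrix $\left(\begin{smallmatrix}\bar x&*\\0&0\end{smallmatrix}\right)$. Therefore it sends $\mathrm{ad}_{h_i}(u)$ to $\bar h_iE_{12}$.

Suppose $\sum_i\alpha_i\,\mathrm{ad}_{h_i}(u)\in N$. This element maps to zero in $A(Q)$, because $u$ does. So it is zero. Its image in $\operatorname{gr}R$ gives $\sum_i\alpha_i\bar h_i=0$, and all $\alpha_i$ vanish. ∎

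**Proof of Theorem 1.** A function field of transcendence degree $d\ge1$ has infinitely many divisorial valuations. Their residue fields are function fields of transcendence degree $d-1$ over the same base. Choose such valuations as follows:

- $t$ on $F$, with residue field $F_1$;
- distinct $z,w$ on $F_1$, where $z$ has residue field $F_2$;
- distinct $x,y,y'$ on $F_2$.

Reduce them modulo $p$ and lift them to $L_1$, keeping the same letters. By Lemma 4.1, they satisfy the hypotheses of Proposition 3.2. We use its notation.

For $a\in F\setminus\{0,1\}$, the Steinberg relation gives a homomorphism $G\to U_3(\mathbb F_p)$ whose superdiagonal consists of the Kummer characters of $a$ and $1-a$. It defines a linear form $\phi_a$ on $A_2$ with
$$\phi_a(\xi\eta)=\xi(a)\,\eta(1-a)\qquad(\xi,\eta\in L_1).$$

By weak approximation, choose $a\in F_2$ with integer valuations $x(a)=1$, $y(1-a)=1$ and $y'(1-a)=p$. Lift $a$ to $F_1$ and then to $F$. Both $t$ and $z$ vanish on $a$ and on $1-a$. Thus $\phi_a(c)=1$, while $\phi_a$ kills $c',e,t^2,z^2$.

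Exchanging $y$ and $y'$ gives a form that equals $1$ on $c'$ and kills $c,e$. Lifting an element $a\in F_1$ with $z(a)=w(1-a)=1$ gives $\phi_a(e)=1$.

It follows that $t,c,e,c'$ are linearly independent. Using Lemma 4.2, so are $t,t^p,z,z^p,c$.

The space $L_1$ is infinite-dimensional. For any $j\ge0$, choose $g_1,\dots,g_j\in L_1$ independent modulo $t,z$. By (PBW), $f=g_1\cdots g_jf_i$ is nonzero for $i=1,2$. Lemma 4.3 gives $u$ with $\mathrm{ad}_f(u)\ne0$.

For $i=1$ this element has degree $j+8$ and is invisible over every $k$. For $i=2$ it has degree $j+p+4$ and is invisible over $\mathbb F_p$. Lemma 2.1(a) finishes the proof. ∎

**Proof of Theorem 2.** We first find a discrete valuation $\nu$ with residue field $E$ of characteristic different from $p$, and a nonzero $\lambda\colon E^\times\to\mathbb F_p$ with $\lambda(-1)=0$.

If $F$ is global, take a finite place of residue characteristic different from $p$, with $\sqrt{-1}\in E$ when $p=2$. Then $p$ divides $|E^\times|$, and any nonzero $\lambda$ works. Otherwise $F$ is a transcendental function field over a global field. Take $\nu$ divisorial over that field, and let $\lambda$ be a discrete valuation of $E$ reduced modulo $p$.

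Let $x=\nu$ and let $y$ be the lift of $\lambda$. They are independent, and they commute by Lemma 4.1. By Lemma 4.2 and (PBW), the monomials $x^ay^b$ are independent in $A$.

Since $n-3\ge D$, there is a nonzero homogeneous multiple $\Phi$ of $M$ of degree $n-3$. Write $\Phi=\sum_i f_i\otimes g_i$, with the $f_i$ distinct monomials and the $g_i$ nonzero. Let $N$ be the span of the $x^{p^s},y^{p^s}$ with $p^s\le n$. By Lemma 4.3, there is $u$ such that the $\mathrm{ad}_{f_i}(u)$ are independent modulo $N$. Then
$$h=\sum_i\mathrm{ad}_{f_i}(u)\,g_i(x,y)$$
is nonzero by (PBW).

Regard $h$ as a polynomial in $x,y,u$. A second application of Lemma 4.3 gives $v\in L_1$ with
$$0\ne\mathrm{ad}_h(v)=\Phi\{u,v\}\in L_{n-1}.$$
This element is invisible by Proposition 3.3, and Lemma 2.1(a) applies. ∎

## 5. Demushkin groups

From now on, $G$ is Demushkin or of elementary type, and $V=H^1(G,\mathbb F_p)=A_1^*$. By (A3), $A_m^*$ is the space of tensors in $V^{\otimes m}$ killed by the cup product in every pair of adjacent positions.

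A *chain* is a tensor $\chi_1\otimes\dots\otimes\chi_m$ with $\chi_i\cup\chi_{i+1}=0$ for all $i$. Let $C_m\subseteq A_m^*$ be the span of the chains, with $C_0=\mathbb F_p$. Put $C=\bigoplus C_m$ and $A^*=\bigoplus A_m^*$.

For these groups, every such sequence $(\chi_i)$ is the superdiagonal of a homomorphism $\rho\colon G\to U_{m+1}(\mathbb F_p)$. This is the *strong Massey vanishing property*, in Dwyer's formulation [Dw]. For Demushkin groups it is due to Mináč–Tân ([MT3, Proposition 4.1] with [MT1, Theorem 4.3]; see also [PS, Theorem 3.5]). For groups of elementary type it is due to Quadrelli [Q, Theorem 1.2].

For $f\in A_m$, the corner entry of $\pi_\rho(f)$ is the value of the chain on $f$. Consequently
$$\text{every invisible element of }A_m\text{ is annihilated by }C_m.\tag{3}$$

**Proposition 5.1.** *If $G$ is Demushkin of rank $d\ge3$, then $A^*=C$.*

*Proof.* The algebra $A$ has one relation $r\in A_1\otimes A_1$, namely the nondegenerate cup product form on $V$. For $b\in V$, put $b^\sharp=r(\,\cdot\,,b)\in A_1$.

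*Step 1. If $\xi_1,\xi_2\in A_1$ are independent and $g_1\xi_1+g_2\xi_2=0$ with $g_i\in A_m$, then $g_1=g_2=0$.*

This is clear for $m=0$. For $m>0$, extend to a basis $(\xi_i)$ and write $r=\sum\eta_i\otimes\xi_i$. The $\eta_i$ also form a basis. The kernel of $A_m\otimes A_1\to A_{m+1}$ is $A_{m-1}r$. So there is $h\in A_{m-1}$ with $g_1=h\eta_1$, $g_2=h\eta_2$ and $h\eta_3=0$. By induction $h=0$.

*Step 2. Let $0\ne b\in V$. If $f\in A_m$ is killed by every chain that can be extended on the right by $b$, then $f\in A_{m-1}b^\sharp$.*

Here $A_{-1}=0$, and the case $m=0$ is clear. For $m>0$, write $f=\sum f_i\xi_i$ and consider the linear map
$$\phi\colon V\to A_{m-1},\qquad\phi(a)=\sum_i\xi_i(a)f_i .$$
Let $0\ne a\in\ker b^\sharp$. Then $\phi(a)$ is killed by every chain that can be extended by $a$. By induction, $\phi(a)=g_aa^\sharp$ for some $g_a\in A_{m-2}$.

For independent $a,a'\in\ker b^\sharp$, linearity gives
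$$(g_{a+a'}-g_a)\,a^\sharp+(g_{a+a'}-g_{a'})\,(a')^\sharp=0 .$$
Step 1 shows that $g_a=g_{a'}$. Applying this to a basis of $\ker b^\sharp$, we find one $g$ with $\phi(a)=ga^\sharp$ on all of $\ker b^\sharp$. Hence
$$\sum_i f_i\otimes\xi_i=gr+h\otimes b^\sharp$$
for some $h\in A_{m-1}$. Multiplying out gives $f=hb^\sharp$.

Finally, suppose $C_m$ annihilates $f$, and take independent $b,b'\in V$. Step 2 gives $f\in Ab^\sharp\cap A(b')^\sharp$, and this intersection is zero by Step 1. ∎

**Proof of Theorem 3.** In rank at least $3$, combine Proposition 5.1, (3) and Lemma 2.1(b). Rank at most $2$ is treated in [MT2, §5]. For a local field, $G_F(p)$ is Demushkin or trivial [MPQT, §4.3]. ∎

## 6. Groups of elementary type

Let $G$ be of elementary type. A Demushkin constituent of rank $2$ is a product $\mathbb Z_p\rtimes\mathbb Z_p$ of the allowed kind. We may therefore use only Demushkin constituents of rank at least $3$, and form semidirect products one copy of $\mathbb Z_p$ at a time.

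The algebra $A$ is a Hopf algebra in which $L$ is primitive. Its graded dual $A^*\subseteq\bigoplus V^{\otimes m}$ carries the shuffle product, written $\alpha\cdot\beta$, and the deconcatenation coproduct. We write $\alpha|\beta$ for the concatenation of tensors. The space $\mathrm{Dec}=A_+^*\cdot A_+^*$ annihilates $L$.

By (A1)–(A3), the defining relations of $A$ are sums of commutators. (For $p=2$ this uses the condition on $\theta$.) Hence $\chi^{\otimes j}$ is a chain for every $\chi\in V$. The polarization identity
$$\chi_1\cdot\ldots\cdot\chi_j=\sum_{T\subseteq\{1,\dots,j\}}(-1)^{j-|T|}\Big(\sum_{i\in T}\chi_i\Big)^{\otimes j}$$
shows that the span $V^{\cdot j}$ of $j$-fold shuffle products satisfies
$$V^{\cdot j}\subseteq C_j.\tag{4}$$

**Proposition 6.1.** *Put $q=n_p-4=\min(p+1,5)$. Then:*

*(i) $A_m^*=C_m+V\cdot A_{m-1}^*$ for $1\le m\le q$;*

*(ii) $A_m^*=C_m+\mathrm{Dec}_m$ for $1\le m\le q+2$.*

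*Proof.* We first note that (i) and (ii), for a given group, imply:

(iii) $A_m^*=C_m$ for $m\le2$, and $A_m^*=(C\cdot C)_m$ for $m\le q+1$.

Indeed, iterating (i) gives $A_m^*=\sum_jV^{\cdot j}\cdot C_{m-j}$ for $m\le q$. With (4), this proves (iii) in those degrees and shows that $V\cdot A_q^*\subseteq C\cdot C$. Finally, (ii) and (i) give $A_{q+1}^*\subseteq C\cdot C+V\cdot A_q^*$.

We prove (i) and (ii) by induction on the construction of $G$. For the trivial group, for $\mathbb Z_p$, and for Demushkin groups of rank at least $3$, we have $A^*=C$.

**Semidirect products.** Let $G=\mathbb Z_p\rtimes G_0$, and let $\tau\in V$ be dual to $t$ in (A2). Then $A^*$ is spanned by the products $\tau^{\otimes j}\cdot\alpha$ with $\alpha\in A(G_0)^*$ homogeneous.

The case $j=0$ follows by induction. If $\deg\alpha=0$, the element lies in $C$. Otherwise it lies in $\mathrm{Dec}$, which proves (ii). For (i) we have $j+\deg\alpha\le p+1$. So either $\alpha\in V$, or $j<p$ and $\tau^{\otimes j}=j^{-1}\tau\cdot\tau^{\otimes(j-1)}$.

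**Free products.** Let $G=G_1*G_2$. Call elements of $A(G_1)^*$ *red* and elements of $A(G_2)^*$ *blue*. By (A1), $A_+^*$ is spanned by *words* $\alpha_1|\cdots|\alpha_r$ whose *blocks* $\alpha_i$ are homogeneous of positive degree and alternate in colour.

Cup products between the two colours vanish. Hence a word whose blocks all lie in $C$ itself lies in $C$. By (iii) for the factors, blocks of degree at most $2$ always lie in $C$.

We use the following *move*. A block of degree $s$ with $3\le s\le q$ is, by (i), the sum of an element of $C$ and of products $\chi\cdot\alpha'$. Shuffle $\chi$ into the whole word that has $\alpha'$ in place of this block. This shows that, modulo $V\cdot A^*$, the word with block $\chi\cdot\alpha'$ is a sum of words in which that block has degree $s-1$ and one of two things has happened:

- another block of the same colour has grown by one;
- a new block of degree one has appeared, possibly splitting a block of the other colour.

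The move preserves the total red degree $a$ and the total blue degree $b$. By symmetry assume $a\ge b$. The case $b=0$ follows by induction, so assume $b\ge1$ and $a+b\le q+2$.

*Case 1: $a\le\min(q,4)$.* If a block has degree at least $3$, all other blocks of its colour have degree $1$. So the move replaces that block by an element of $C$, at the cost of words with a smaller sum of squares of block degrees. By induction on this sum, every such word lies in $C+V\cdot A^*$.

This case proves (i), since there $a\le q-1\le4$. For (ii), it remains to show that the other words lie in $W=C+\mathrm{Dec}$.

*Case 2: $b=1$.* The word is $\alpha|\omega|\beta$, where $\omega$ is blue of degree one and $\alpha,\beta$ are red, possibly scalars. Let $\alpha\mapsto\alpha^\dagger$ be the antipode. It reverses a tensor of degree $j$ and multiplies it by $(-1)^j$, so it is an involution preserving $C$.

In Sweedler notation, $\gamma\cdot(\omega|\beta)=\sum\gamma_{(1)}|\omega|(\gamma_{(2)}\cdot\beta)$. The antipode identity then gives
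$$\alpha|\omega|\beta=\sum\alpha_{(1)}\cdot\big(\omega|(\alpha_{(2)}^\dagger\cdot\beta)\big)\equiv\omega|(\alpha^\dagger\cdot\beta)\pmod{\mathrm{Dec}}.$$
Since $a\le q+1$, statement (iii) for $G_1$ gives $\alpha^\dagger\cdot\beta=\sum_i\gamma_i\cdot\gamma_i'$ with red $\gamma_i,\gamma_i'\in C$. Using the congruence again,
$$\alpha|\omega|\beta\equiv\sum_i\gamma_i^\dagger|\omega|\gamma_i'\in C .$$

*Case 3: neither case applies.* Then $b\ge2$, so $4<a\le q$. Hence $q=5$, $a=5$ and $b=2$, and all blue blocks lie in $C$.

Words with at least three red blocks lie in $W$. Indeed, their red block degrees are either all at most $2$, or are $(3,1,1)$, and the move reduces the second possibility to the first. The move also reduces the patterns $(5)$ and $(4,1)$ to $(3,2)$ and $(3,1,1)$. So only $(3,2)$ remains.

Fix the blue blocks and the positions of the two red blocks. Write $\langle\alpha,\beta\rangle$ for the word with $\alpha$ in the position of the degree-three block and $\beta$ in the other red position. We now let the positive degrees of $\alpha,\beta$ vary. All tensors below are red, and $\chi,\chi',\chi''$ have degree one. Shuffling in $\chi$ and discarding words with three red blocks gives
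$$\langle\chi\cdot\alpha,\beta\rangle+\langle\alpha,\chi\cdot\beta\rangle\in W\qquad(\deg\alpha+\deg\beta=4).\tag{5}$$

We claim that $\langle\sigma,\beta\rangle\in W$ if $\sigma$ is a shuffle product of $j$ elements of degree one, $1\le j\le3$, and $\deg\beta=5-j$. For $j=3$, both blocks lie in $C$ by (4). For $j<3$, use (i) to write $\beta=\gamma+\sum\chi\cdot\beta'$ with $\gamma\in C$. Then $\langle\sigma,\gamma\rangle\in C$, and (5) reduces the other terms to the case $j+1$.

Now let $\deg\alpha=3$ and $\deg\beta=2$. By (i), we may assume $\alpha=\eta\cdot\chi$ with $\deg\eta=2$. Expanding the decomposable element $\eta\cdot\langle\chi,\beta\rangle$ gives
$$\langle\eta\cdot\chi,\beta\rangle+\langle\chi,\eta\cdot\beta\rangle+\sum\langle\chi'\cdot\chi,\ \chi''\cdot\beta\rangle\in W .$$
The last sum collects the terms with one letter of $\eta$ in each red block. By the claim, every term after the first lies in $W$. So the first does too. ∎

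**Proof of Theorem 4(a).** By (3), an invisible element of $L_m$ is annihilated by $C_m+\mathrm{Dec}_m$. By Proposition 6.1(ii), it is zero if $m\le n_p-2$. Lemma 2.1(b) gives $\mathrm{KU}_n$ for $n<n_p$. The group $\Gamma$ of §3 gives the second assertion. ∎

**Proof of Theorem 4(b).** If $G_0$ is basic, Proposition 5.1 and the description by words give $A(G_0)^*=C$. The semidirect product step for (ii) works in every degree. So $A^*=C+\mathrm{Dec}$ for $\mathbb Z_p^r\rtimes G_0$, and this group satisfies every $\mathrm{KU}_n$.

For the converse, we first show that a non-basic group of elementary type has commuting $x,y\in L_1$ generating a polynomial ring in two variables. For a free product, one factor is non-basic, and we use induction and (A1). For $\mathbb Z_p\rtimes G_0$ with $G_0\ne1$, take $x=t$ in (A2) and any nonzero $y\in L(G_0)_1$. No nonzero $y$ of degree one is nilpotent, since $\chi^{\otimes j}(y^j)=\chi(y)^j$ for all $\chi\in V$.

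If $G$ is not of the stated form, then $G=\mathbb Z_p^r\rtimes(G_1*G_2)$ with $G_1$ non-basic and $G_2\ne1$. Choose $x,y\in L(G_1)_1$ as above, and $0\ne u\in L(G_2)_1$. Since $u^2\ne0$, (A1) and (A2) show that $\mu_{u,u}\colon S^{\otimes3}\to A$ is injective.

For $j\ge1$, put $\Phi=(X^j\otimes1)M$. Then $\Phi\ne\Phi^\sigma$, so (1) gives
$$\Phi\{u,u\}=\mu_{u,u}\,\delta(\Phi-\Phi^\sigma)\ne0 .$$
This element has degree $D+j+2$ and is invisible by Proposition 3.3. Hence $G$ fails $\mathrm{KU}_n$ for every $n\ge D+4$. ∎

In particular, the three-generator group $\mathbb Z_p^2*\mathbb Z_p$ fails $\mathrm{KU}_n$ for large $n$, although both free factors satisfy it for all $n$.

## References

[Dw] W. G. Dwyer, *Homology, Massey products and maps between groups*, J. Pure Appl. Algebra 6 (1975), 177–190.

[Ef] I. Efrat, *The Zassenhaus filtration, Massey products, and representations of profinite groups*, Adv. Math. 263 (2014), 389–411.

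[EM] I. Efrat and J. Mináč, *Galois groups and cohomological functors*, Trans. Amer. Math. Soc. 369 (2017), 2697–2720.

[FJ] M. D. Fried and M. Jarden, *Field Arithmetic*, 3rd ed., Springer, 2008.

[HMMT] O. Hamza, C. Maire, J. Mináč and N. D. Tân, *Maximal 2-extensions of Pythagorean fields and Right Angled Artin Groups*, arXiv:2510.11970.

[MPQT] J. Mináč, F. Pasini, C. Quadrelli and N. D. Tân, *Koszul algebras and quadratic duals in Galois cohomology*, Adv. Math. 380 (2021), 107569.

[MS] J. Mináč and M. Spira, *Witt rings and Galois groups*, Ann. of Math. 144 (1996), 35–60.

[MT1] J. Mináč and N. D. Tân, *Triple Massey products and Galois theory*, J. Eur. Math. Soc. 19 (2017), 255–284.

[MT2] J. Mináč and N. D. Tân, *The Kernel Unipotent Conjecture and the vanishing of Massey products for odd rigid fields*, with an appendix by I. Efrat, J. Mináč and N. D. Tân, Adv. Math. 273 (2015), 242–270.

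[MT3] J. Mináč and N. D. Tân, *Counting Galois $\mathbb U_4(\mathbb F_p)$-extensions using Massey products*, J. Number Theory 176 (2017), 76–112.

[MTT] J. Mináč, N. D. Tân and N. T. Trà, *Zassenhaus filtrations as intersections*, arXiv:2510.20133.

[PS] A. Pál and E. Szabó, *The strong Massey vanishing conjecture for fields with virtual cohomological dimension at most 1*, arXiv:1811.06192.

[Q] C. Quadrelli, *Massey products in Galois cohomology and the Elementary Type Conjecture*, J. Number Theory 258 (2024); arXiv:2203.16232.
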